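\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathbb{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HO}{\mathcal{H}^2(\mathbb{O})}
\newcommand{\Hs}{Hess_{\mathbb{O}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{{\rm SL}_2(\mathbb{O})}
\newcommand{\GL}{{\rm GL}_2(\mathbb{O})}

\begin{document}

\title[Octonionic Calabi--Yau theorem and octonionic manifolds]{On the octonionic Calabi--Yau theorem and the structure of compact octonionic manifolds with a parallel volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; Secondary 53C15, 57M50.}

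\begin{abstract}
We solve the octonionic Monge--Amp\`ere equation on every compact $\GL$-affine manifold with a parallel volume form. The octonionic Calabi--Yau theorem of Alesker--Gordon covers quotients of flat tori. The obstacle in general is that the structure group $\SL\cong{\rm Spin}(9,1)$ is noncompact. We remove it by classifying these manifolds: each of them is complete and is finitely covered by a nilmanifold from an explicit family. This proves the Markus conjecture for linear holonomy in ${\rm Spin}(9,1)\subset{\rm SL}_{16}(\R)$. The main tools are integral identities for the mixed octonionic Monge--Amp\`ere operator. We also determine the compact Ricci-flat octonionic K\"ahler manifolds, which have infinitely many homotopy types, and show that no other compact octonionic K\"ahler manifold has nonpositive Ricci form.
\end{abstract}
\keywords{octonionic Monge--Amp\`ere equation; octonionic K\"ahler manifolds; Calabi--Yau theorem; Markus conjecture; harmonic metrics; nilmanifolds}
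\maketitle

\section{Introduction}

Plurisubharmonic functions of two octonionic variables ($OPSH$ functions) and their Monge--Amp\`ere operator go back to Alesker \cite{A08}. On domains of $\Oc^2$, Wang \cite{W} obtained a formula of integration by parts, the comparison principle and quasicontinuity, and Ma--Wu--Zhu \cite{MWZ} studied Dirichlet problems and Green functions. The global theory was founded by Alesker--Gordon \cite{AG}. They defined octonionic K\"ahler manifolds, formulated Calabi's equation on them, and solved it on quotients of flat tori.

The quaternionic counterpart of this problem is due to Alesker--Verbitsky \cite{AV}. Smooth solutions were found on flat hyperk\"ahler manifolds \cite{A13}, on all hyperk\"ahler manifolds \cite{DS}, and for torus-invariant data on some nilmanifolds \cite{GV}. Continuous solutions exist on locally flat HKT manifolds \cite{GTV}. The second order estimates in \cite{A13,AG,DS} use a parallel background metric. In this paper we treat the octonionic equation assuming only a parallel volume form.

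Let $e_0=1,e_1,\dots,e_7$ be the standard basis of $\Oc$. We write points of $\Oc^2$ as $(x,y)$, with $x=\sum x_pe_p$ and $y=\sum y_qe_q$. On the space $\HO$ of Hermitian matrices $A=(a_{\alpha\beta})$ we have the determinant $\det A=a_{11}a_{22}-|a_{12}|^2$ and its polarization $\det(A,B)$. The {\it octonionic Hessian} of a real function is
\[
\Hs(u)=\begin{pmatrix}\Delta_xu&\sum e_p\overline{e}_q\,\partial_{x_p}\partial_{y_q}u\\ \sum e_q\overline{e}_p\,\partial_{x_p}\partial_{y_q}u&\Delta_yu\end{pmatrix}.
\]
It is natural under the group $\GL=\R_+\cdot\SL$.

By an {\it octonionic manifold} we mean a connected $\GL$-affine manifold in the sense of \cite{AG}. Its charts take values in $\Oc^2$, and its transition maps are affine with linear parts in $\GL$. It carries a flat bundle $\mathcal H$ with fibre $\HO$. A {\it Hermitian metric} is a smooth positive definite section $G$ of $\mathcal H$. It is {\it K\"ahler} if it is closed in the sense of \eqref{eq:div} below. By \cite{AG}, this means that $G$ is locally an octonionic Hessian. The manifold is {\it special} if it has a parallel volume form $dV$, i.e. if its linear holonomy lies in $\SL\cong{\rm Spin}(9,1)$. We consider the equation
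\begin{equation}\label{eq:MA}
\det(G+\Hs(\varphi))=e^{f+b}\det G,\qquad G+\Hs(\varphi)>0,
\end{equation}
for a function $\varphi$ and a constant $b$.

\medskip
{\bf Theorem A} \cite{AG} {\it Let $M$ be a compact octonionic manifold with linear holonomy in ${\rm Spin}(9)$, let $G$ be a K\"ahler metric and let $f\in C^\infty(M)$. Then \eqref{eq:MA} has a smooth solution with $b=0$ if and only if}
\begin{equation}\label{eq:norm}
\int_M(e^f-1)\det G\,dV=0.
\end{equation}

The manifolds in Theorem A are flat Riemannian manifolds, hence finitely covered by tori. Our main result is the following.

\begin{thm}\label{thm:CY}
Let $M$ be a compact special octonionic manifold, let $G$ be any Hermitian metric and let $f\in C^\infty(M)$. Then \eqref{eq:MA} has a solution $(\varphi,b)\in C^\infty(M)\times\R$, unique up to adding a constant to $\varphi$. If $G$ is K\"ahler, then $b=0$ if and only if \eqref{eq:norm} holds.
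\end{thm}

To prove it, we first find all the manifolds in question. For a real linear map $\mu:\Oc\to\Oc$, let $N_\mu$ be the group of affine transformations
\[
\tau_{p,q}(x,y)=(x+p,\;y+\mu(p)x+q),\qquad p,q\in\Oc,
\]
and put
\[
\kappa(\mu):=\sum_{k=0}^7\mu(e_k)e_k .
\]
The group $N_\mu$ is nilpotent and acts simply transitively on $\Oc^2$. For a lattice $\Lambda\subset N_\mu$, we call $\Lambda\backslash\Oc^2$ an {\it octonionic nilmanifold} of type $\mu$. Type $0$ gives the flat tori.

\begin{thm}\label{thm:class}
Every compact special octonionic manifold $M$ is geodesically complete and has a finite normal covering by an octonionic nilmanifold. If this nilmanifold has type $\mu$, then $M$ admits a K\"ahler metric if and only if $\kappa(\mu)=0$.
\end{thm}

The Markus conjecture asserts that a compact affine manifold with a parallel volume form is complete. It is known for nilpotent holonomy \cite{FGH}, for distal linear holonomy \cite{F} and for flat Lorentzian manifolds \cite{Car}. Theorem \ref{thm:class} proves it for linear holonomy in ${\rm Spin}(9,1)\subset{\rm SL}_{16}(\R)$, which these results do not cover. The K\"ahler examples have infinitely many homotopy types that do not occur in Theorem A (Remark \ref{rem:example}). This differs from the real case, where compact special Hessian manifolds are quotients of tori \cite{CY}.

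The {\it Ricci form} of a metric $G$ is $-\Hs(\log\det G)$, computed in affine charts. The next theorem shows that the two theorems above cover all of the cases corresponding to $c_1\le0$ in K\"ahler geometry.

\begin{thm}\label{thm:Ricci}
For a compact octonionic K\"ahler manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is special.
\item $M$ admits a Ricci-flat K\"ahler metric.
\item There is an $OPSH$ function $\psi\not\equiv-\infty$ on the universal covering such that $e^\psi dV$ descends to $M$, where $dV$ is the Lebesgue measure of the affine structure.
\end{enumerate}
In particular, $M$ is special if some metric has nonpositive Ricci form.
\end{thm}

\begin{cor}\label{cor:flat}
On an octonionic nilmanifold of type $\mu$ with $\kappa(\mu)=0$, the Ricci-flat K\"ahler metrics are exactly the $N_\mu$-invariant Hermitian metrics. Every K\"ahler metric differs from exactly one of them by an octonionic Hessian.
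\end{cor}

We do not settle \eqref{eq:MA} on manifolds without a parallel volume form, such as Hopf manifolds.

The starting point for Theorem \ref{thm:class} is that $\det$ is a Lorentzian form on $\HO$. A metric of determinant one is therefore an equivariant map to hyperbolic $9$-space. Integration by parts shows that such a map is pluriharmonic as soon as it is harmonic. This is an octonionic form of the argument of Siu \cite{Siu} and Sampson \cite{Sam}. Since the flat bundle here comes from the tangent bundle, a second integral identity is available, and it forces the map to be constant. When no harmonic map exists, the holonomy preserves a null ray, and we use weighted forms of the same two identities.

The paper is organized as follows. Section 2 contains the linear algebra and the formulas of integration by parts. Octonionic nilmanifolds are described in Section 3. The integral identities are proved in Section 4 and are applied in Section 5 to prove Theorem \ref{thm:class}. In Section 6, we establish the a priori estimates and Theorem \ref{thm:CY}. Section 7 deals with Ricci-flat metrics.

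\section{Octonionic linear algebra, closed sections and integration by parts}

\subsection{Hermitian matrices and the Lorentz group}
Write $\langle a,b\rangle={\rm Re}(a\overline b)$. Then $\langle ab,c\rangle=\langle a,c\overline b\rangle=\langle b,\overline ac\rangle$. We identify covectors with columns $\xi\in\Oc^2$ and put $\T(\xi,\eta)=\frac12(\xi\eta^*+\eta\xi^*)$. If $z^1,\dots,z^{16}$ are the real coordinates, then $\Hs(u)=u_{ij}\T(dz^i,dz^j)$, with summation over repeated indices. Hence
\[
\Hs(uv)=u\Hs(v)+v\Hs(u)+2\T(du,dv).
\]

\begin{prop}\label{prop:group}\cite[Sections 5--6]{AG}
(1) The form $\det$ has signature $(1,9)$. The positive (resp. nonnegative) definite matrices form its open (resp. closed) future cone.

(2) $\SL\subset{\rm SL}_{16}(\R)$ contains the shears $(x,y)\mapsto(x,y+cx)$. It acts on $\HO$ as ${\rm SO}_0(1,9)$, and the stabilizer of $I$ is ${\rm Spin}(9)\subset{\rm O}(16)$.

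(3) $\T$ is $\GL$-equivariant, and $\det(gA)=(\det_\R g)^{-1/4}\det A$.
\end{prop}

By (1), if $A>0$ and $B\ne0$, then
\begin{equation}\label{eq:index}
B\ge0\ \Rightarrow\ \det(A,B)>0,\qquad\qquad \det(A,B)=0\ \Rightarrow\ \det B<0 .
\end{equation}
The matrix $\T(\xi,\xi)$ is nonnegative and has determinant zero. Polarization gives
\begin{equation}\label{eq:null}
\det(\T(\xi,\xi),\T(\xi,\eta))=0,\qquad \det(\T(\xi,\xi),\T(\eta,\eta))=-2\det\T(\xi,\eta).
\end{equation}

To $A\in\HO$ we attach a symmetric contravariant tensor $A^\sharp=(A^{ij})$ and an operator $\Delta_A$ by
\[
A^\sharp(\xi,\eta):=2\det(A,\T(\xi,\eta)),\qquad \Delta_Au:=A^{ij}u_{ij}=2\det(A,\Hs(u)).
\]
The map $A\mapsto A^\sharp$ is $\SL$-equivariant, and $A^\sharp$ is positive definite if $A>0$. Explicitly,
\begin{equation}\label{eq:sharp}
A^\sharp\xi=(a_{22}\xi_1-a_{12}\xi_2,\;a_{11}\xi_2-a_{21}\xi_1).
\end{equation}

We shall constantly use the null matrices
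\[
\n=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \ell(m)=\begin{pmatrix}|m|^2&-\overline m\\-m&1\end{pmatrix},\quad m\in\Oc.
\]
They satisfy
\[
\n^\sharp=\sum_p(0,e_p)^{\otimes2},\qquad \ell(m)^\sharp=\sum_p(e_p,me_p)^{\otimes2},
\]
\[
2\det(\n,A)=a_{22},\qquad 2\det(\ell(m),\ell(m'))=|m-m'|^2.
\]
Thus $\Delta_{\n}=\Delta_y$. The shear by $c$ fixes $\n$ and sends $\ell(m)$ to $\ell(m+c)$. If $a_{22}>0$, then
\begin{equation}\label{eq:decomp}
A=a_{22}\,\ell(m)+\frac{\det A}{a_{22}}\,\n,\qquad m=-\frac{a_{21}}{a_{22}}.
\end{equation}

\begin{lem}\label{lem:stab}
Let $g\in\SL$ satisfy $g\n=\chi\n$. Then $g\ell(m)=\chi^{-1}\ell(s_gm)$, where $s_gm=\chi R_gm+s_g0$ and $R_g\in{\rm O}(8)$. Moreover, $g$ preserves $\{x=0\}$ and acts on the coordinate $x$ as a similarity of ratio $\chi^{-1/2}$.
\end{lem}
\begin{proof}
The matrix $g\ell(m)$ is null, and its $(2,2)$-entry is $2\det(\n,g\ell(m))=\chi^{-1}$. By \eqref{eq:decomp}, it equals $\chi^{-1}\ell(s_gm)$ for some $s_gm\in\Oc$. Invariance of $\det$ gives $|s_gm-s_gm'|=\chi|m-m'|$. The last assertion follows from the formulas for $\n^\sharp$ and $\ell(m)^\sharp$.
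\end{proof}

\subsection{Closed sections}
For a matrix function $A$, let $\dv A^\sharp$ be the vector field $(\partial_iA^{ij})\partial_j$. By \eqref{eq:sharp},
\begin{equation}\label{eq:div}
\dv A^\sharp=\Big(\sum_pe_p\partial_{x_p}a_{22}-\sum_q(\partial_{y_q}a_{12})e_q,\ \ \sum_qe_q\partial_{y_q}a_{11}-\sum_p(\partial_{x_p}a_{21})e_p\Big).
\end{equation}
We call $A$ {\it closed} if $\dv A^\sharp=0$. This is the notion of \cite{AG,W}. For closed $A$ we have
\begin{equation}\label{eq:parts}
\dv(A^\sharp du)=\Delta_Au,
\end{equation}
which is the pointwise form of Wang's formula \cite[Lemma 1.1]{W}. Every $\Hs(u)$ is closed, since the first identity in \eqref{eq:null} says that the symbol of $\dv\Hs(\cdot)^\sharp$ vanishes. From $\T(du,du)=\frac12\Hs(u^2)-u\Hs(u)$ we get
\begin{equation}\label{eq:divT}
\dv\T(du,du)^\sharp=-\Hs(u)^\sharp du.
\end{equation}

Put $\delta A:=\partial_i\partial_jA^{ij}$. If $A=\sum a^\nu E_\nu$ with constant matrices $E_\nu$, then
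\begin{equation}\label{eq:delta}
\delta A=2\sum_\nu\det(E_\nu,\Hs(a^\nu)).
\end{equation}

Until the end of Section 6, $M$ is compact and special, and integrals are taken over $M$ with respect to $dV$. Let $\pi$ be the fundamental group and $\rho:\pi\to\SL$ the linear holonomy. We regard the components $(x,y)$ of the developing map as functions on the universal covering $\widetilde M$. Sections of $\mathcal H$ are then $\rho$-equivariant maps $\widetilde M\to\HO$. The divergence of a vector field on $M$ has integral zero. So for every section $A$ and every function $u$ on $M$,
\[
\int\delta A=0,\qquad \int\Delta_Au=\int u\,\delta A .
\]

A Hermitian metric $G$ is {\it Gauduchon} if $\delta G=0$. For any Hermitian metric $G$, the operator $w\mapsto\delta(wG)$ is the adjoint of $\Delta_G$. By the maximum principle and the Fredholm alternative, its kernel is spanned by a positive function, and its image consists of the functions with integral zero. In particular, Gauduchon metrics exist. For such a metric, $\Delta_Gu=h$ is solvable if and only if $\int h=0$.

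\section{Octonionic nilmanifolds}

We have $\tau_{p,q}\tau_{p',q'}=\tau_{p+p',\,q+q'+\mu(p)p'}$. So $N_\mu$ is a simply connected nilpotent group of step at most two. The linear part of $\tau_{p,q}$ is a shear, so octonionic nilmanifolds are special. The matrix functions
\[
\n,\qquad \ell(\mu(x)),\qquad \gamma_\mu:=\n+\ell(\mu(x))
\]
and the $\Oc$-valued form $\vartheta:=dy-\mu(x)dx$ are $N_\mu$-invariant. Moreover, $\det\gamma_\mu=1$, and $\gamma_\mu^\sharp$ is dual to the Riemannian metric $|dx|^2+|\vartheta|^2$.

\begin{prop}\label{prop:kappa}
An octonionic nilmanifold of type $\mu$ has a K\"ahler metric if and only if $\kappa(\mu)=0$.
\end{prop}
\begin{proof}
If $m$ depends only on $x$, then \eqref{eq:div} gives
\begin{equation}\label{eq:divl}
\dv\ell(m)^\sharp=\Big(0,\ \sum_p(\partial_{x_p}m)e_p\Big).
\end{equation}
So $\gamma_\mu$ is closed when $\kappa(\mu)=0$. Conversely, let $G$ be K\"ahler. The $xx$-block of $G^\sharp$ is $G_{22}$ times the identity, so $\dv(G^\sharp\vartheta)=G^{ij}\partial_i\vartheta_j=-G_{22}\,\kappa(\mu)$. Integration gives $\kappa(\mu)=0$.
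\end{proof}

\begin{rem}\label{rem:example}
\rm Take $\mu(x)=x_0+x_1e_1$. Then $\kappa(\mu)=1+e_1^2=0$. For each integer $k\ge1$, the set $\Lambda_k=\{\tau_{p,q}:p\in\mathbb Z^8,\ q\in k^{-1}\mathbb Z^8\}$ is a lattice in $N_\mu$. Its commutator subgroup lies in $\{\tau_{0,q}:q\in\mathbb Z^8\}$ and contains $\tau_{0,e_2}=[\tau_{e_0,0},\tau_{e_2,0}]$. So $\Lambda_k$ is not virtually abelian, and its abelianization has an element of order $k$. This gives infinitely many homotopy types of K\"ahler examples, none of them covered by a torus. Similar nilmanifolds occur in HKT geometry \cite{DF}.

For $\mu(x)=\overline x$, the group $N_\mu$ contains the translations of the Siegel domain used in \cite{W}. Here $\kappa(\mu)=8$, so its nilmanifolds are not K\"ahler.
\end{rem}

\begin{prop}\label{prop:recognize}
Suppose that $I$ is a section of $\mathcal H$ on $M$, or that $\n$ and $\ell(\mu(x))$ are sections for some linear $\mu$. Then $M$ is complete and has a finite normal covering by an octonionic nilmanifold.
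\end{prop}
\begin{proof}
In the first case set $\mu=0$. In both cases $\gamma_\mu$ is a metric on $M$, and the developing map is a local isometry from the complete Riemannian manifold $\widetilde M$ to $(\Oc^2,\gamma_\mu)$. It is therefore a diffeomorphism. So $M=\Gamma\backslash\Oc^2$, where $\Gamma$ is the affine holonomy group.

Write an element of $\Gamma$ as $\tau k$, with $\tau\in N_\mu$ and $k$ linear. In the first case $k\in{\rm Spin}(9)$. In the second case $k$ preserves $\n$ and the field $\ell(\mu(x))$. Then $k=(\sigma,\sigma')\in{\rm O}(8)\times{\rm O}(8)$ and $\sigma'(\mu(p)t)=\mu(\sigma p)(\sigma t)$ for all $p,t$. It follows that $k\tau_{p,q}k^{-1}=\tau_{\sigma p,\sigma'q}$.

Thus in both cases $\Gamma$ is a discrete cocompact subgroup of $N_\mu\rtimes K$, where $K$ is a compact group of automorphisms. By Auslander's theorem \cite{Aus}, $\Gamma\cap N_\mu$ is a lattice in $N_\mu$ and has finite index in $\Gamma$.
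\end{proof}

\section{Integral identities for the mixed octonionic Monge--Amp\`ere operator}

\subsection{Harmonic metrics}
Let $G$ be a Hermitian metric. A Hermitian metric $\gamma$ with $\det\gamma=1$ is called {\it $G$-harmonic} if $\Delta_G\gamma$, computed entrywise in affine charts, is pointwise proportional to $\gamma$. This is the harmonic map equation, with respect to $\Delta_G$, for the map $\gamma$ from $\widetilde M$ to the hyperboloid $\{A>0:\det A=1\}$.

\begin{prop}\label{prop:harmonic}
A $G$-harmonic metric is parallel.
\end{prop}
\begin{proof}
Write $\gamma=\sum\gamma^\nu E_\nu$ in a constant basis, and put $\eta_{\nu\nu'}=\det(E_\nu,E_{\nu'})$. At a given point choose $V_1,\dots,V_9$ with $\det(V_a,\gamma)=0$ and $\det(V_a,V_b)=-\delta_{ab}$. Then $d\gamma=\sum_a\xi_a\otimes V_a$ for some covectors $\xi_a$. Differentiating $\det\gamma=1$ twice, we get
\[
\sum_\nu\Hs(\gamma^\nu)\otimes E_\nu=\omega\otimes\gamma+\sum_a\Pi_a\otimes V_a,\qquad \omega=\sum_a\T(\xi_a,\xi_a)\ge0,
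\]
for some $\Pi_a\in\HO$. Harmonicity means that $\det(G,\Pi_a)=0$ for all $a$.

The vector field $Y=\sum\eta_{\nu\nu'}\Hs(\gamma^\nu)^\sharp d\gamma^{\nu'}$ descends to $M$, because $\rho$ preserves $\eta$. By \eqref{eq:parts},
\[
\tfrac12\dv Y=\det\omega-\sum_a\det\Pi_a .
\]
We have $\det\omega\ge0$, and $\det\Pi_a\le0$ by \eqref{eq:index}. Since $\int\dv Y=0$, all these terms vanish, and so $\Pi_a=0$ by \eqref{eq:index}.

Now \eqref{eq:delta} gives $\delta\gamma=2\det(\gamma,\omega)$. Since $\int\delta\gamma=0$, we get $\omega=0$ from \eqref{eq:index}. Hence $d\gamma=0$.
\end{proof}

\begin{lem}\label{lem:pluriharmonic}
Let $\theta$ be a smooth function on $\widetilde M$ such that $d\theta$ descends to $M$. If $\Delta_G\theta=0$, then $\Hs(\theta)=0$.
\end{lem}
\begin{proof}
We have $2\int\det\Hs(\theta)=\int\dv(\Hs(\theta)^\sharp d\theta)=0$. Apply \eqref{eq:index}.
\end{proof}

\subsection{Holonomy preserving a null ray}
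In this subsection we assume that $\rho(g)\n=\chi(g)\n$ for a character $\chi:\pi\to\R_+$. We write $s_g,R_g$ for the maps that Lemma \ref{lem:stab} attaches to $\rho(g)$.

A function $v$ on $\widetilde M$ has {\it weight} $s$ if $v\circ g=\chi(g)^sv$ for all $g\in\pi$. It is {\it basic} if locally it depends only on $x$. In that case $\Hs(v)=(\Delta_xv)\n$.

A {\it splitting} is a smooth map $m=\sum m^ke_k:\widetilde M\to\Oc$ with $m\circ g=s_g\circ m$. Splittings exist, being sections of an affine bundle. If $v>0$ has weight $-1$, then $v^{-1}\n$ and $v\ell(m)$ are sections of $\mathcal H$. Let $\mathcal V$ be the flat orthogonal bundle defined by the $R_g$. Then $v\,dm$ is a $\mathcal V$-valued form on $M$, and $m+u/v$ is a splitting for every section $u$ of $\mathcal V$.

\begin{lem}\label{lem:weighted}
Let $v$ be a smooth positive basic function of weight $-1$, let $m$ be a splitting, and put
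\[
\Pi^k:=\Hs(vm^k)-m^k\Hs(v)=v\Hs(m^k)+2\T(dv,dm^k).
\]
Then
\begin{equation}\label{eq:first}
\int\sum_k\det\Pi^k=\int v\,(\Delta_xv)\,|\nabla_ym|^2 .
\end{equation}
If every $\Pi^k$ is pointwise a multiple of $\n$, then also
\begin{equation}\label{eq:second}
\int\big(\Delta_xv+2v|\nabla_ym|^2\big)=0 .
\end{equation}
\end{lem}
\begin{proof}
Fix $k$, and write
\[
H=\Hs(m^k),\quad T=\T(dm^k,dm^k),\quad P=\det(H,\T(dv,dm^k)),\quad D=\det(T,\T(dv,dv)).
\]
By \eqref{eq:null}, $\det\Pi^k=v^2\det H+4vP-2D$. By \eqref{eq:parts} and \eqref{eq:divT},
\begin{align*}
\dv(v^2H^\sharp dm^k)&=2v^2\det H+4vP,\\
\dv(vT^\sharp dv)&=2D+2v\det(T,\Hs(v))-2vP.
\end{align*}
Since $2\det(T,\Hs(v))=(\Delta_xv)|\nabla_ym^k|^2$, we obtain
\[
\det\Pi^k-v(\Delta_xv)|\nabla_ym^k|^2=\dv\big(\tfrac12v^2H^\sharp dm^k-vT^\sharp dv\big).
\]
After summation over $k$, the vector field on the right descends to $M$. This proves \eqref{eq:first}.

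For \eqref{eq:second}, write $\ell(m)=\ell(0)+\sum m^kE_k+|m|^2\n$, with constant off-diagonal matrices $E_k$. By \eqref{eq:delta},
\[
\delta(v\ell(m))=\Delta_xv+2\sum_k\det(E_k,\Hs(vm^k))+v\Delta_y|m|^2 .
\]
By assumption, $\Hs(vm^k)$ is a multiple of $\n$. So the middle term vanishes, and $\Delta_ym=0$. Hence $\delta(v\ell(m))=\Delta_xv+2v|\nabla_ym|^2$, and we integrate.
\end{proof}

\begin{prop}\label{prop:subharmonic}
Let $v$ be a smooth positive basic function of weight $-1$. If $\Delta_xv\ge0$, then $\Delta_xv\equiv0$.
\end{prop}
\begin{proof}
Suppose not, and fix a Hermitian metric $G$. The function $q=\Delta_Gv/v=G_{22}\Delta_xv/v$ on $M$ is nonnegative and not identically zero. If a section $u$ of $\mathcal V$ satisfies $\Delta_Gu=qu$, then $\Delta_G|u|^2\ge2q|u|^2$, so $u=0$ by the maximum principle. The operator $\Delta_G-q$ on $\mathcal V$ has index zero, so it is invertible.

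Replacing a splitting $m$ by $m+u/v$ adds $(\Delta_G-q)u$ to the section $(2\det(G,\Pi^k))_k$ of $\mathcal V$. We can therefore choose $m$ with $\det(G,\Pi^k)=0$ for all $k$. The right side of \eqref{eq:first} is nonnegative, so $\Pi^k=0$ by \eqref{eq:index}. Then \eqref{eq:second} gives $\Delta_xv\equiv0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:linear}
If $\chi\equiv1$, then there is a splitting $m=\mu(x)+c$, with $\mu$ linear and $c$ constant.
\end{prop}
\begin{proof}
Let $G$ be Gauduchon. By the maximum principle for $|u|^2$, the kernel of $\Delta_G$ on $\mathcal V$ is the space $\mathcal P$ of parallel sections. The image is $L^2$-orthogonal to $\mathcal P$, since $\int\langle\Delta_Gu,t\rangle=\int\Delta_G\langle u,t\rangle=0$ for $t\in\mathcal P$. As the index is zero, the image equals $\mathcal P^\perp$.

Given a splitting $m_0$, choose $t\in\mathcal P$ with $\Delta_Gm_0-G_{22}t\in\mathcal P^\perp$. This is possible because $\int G_{22}>0$. We then get a splitting $m$ with $\Delta_Gm=G_{22}t$. In other words, the matrices $B^k=\Hs(m^k)-t^k\n$ satisfy $\det(G,B^k)=0$. Moreover,
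\[
\int\sum_k\det B^k=\int\sum_k\det\Hs(m^k)-\int\langle t,\Delta_ym\rangle=0 .
\]
Here the first integral vanishes by \eqref{eq:first} with $v=1$, and the second integrand is $\dv(\n^\sharp\langle t,dm\rangle)$. So $B^k=0$ by \eqref{eq:index}. Then \eqref{eq:second} shows that $m$ is basic, and $\Delta_xm=t$ is constant.

The function $h=|\nabla_xm|^2$ descends to $M$, and $\Delta_Gh=2G_{22}|\nabla_x^2m|^2$. Since $\int\Delta_Gh=0$, the map $m$ is affine in $x$.
\end{proof}

\section{The holonomy of a compact special octonionic manifold}

We use Loftin's affine version of the Donaldson--Uhlenbeck--Yau theorem. Let $G$ be Gauduchon. The {\it degree} of a flat complex vector bundle on $M$ is $-\int\Delta_G\log\det h$, where $h$ is any Hermitian metric on the bundle, written in flat frames. A flat bundle of degree zero is {\it stable} if all its proper nonzero flat subbundles have negative degree.

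\medskip
{\bf Theorem B} \cite{L} {\it A stable flat complex vector bundle of degree zero on a compact special affine manifold has a Hermitian metric $h$ with $G^{ij}\partial_i(h^{-1}\partial_jh)=0$.}
\medskip

This metric is unique up to a constant factor. Indeed, for two solutions one has $\Delta_G\operatorname{tr}(h_1^{-1}h_2)\ge0$, with equality only if $h_1^{-1}h_2$ is parallel, and stability then makes $h_1^{-1}h_2$ a scalar.

An element of $\SL$ is {\it hyperbolic} if it has an eigenvalue of modulus different from $1$ on $\HO$. It then has two null eigenvectors $\ell_\pm\ge0$ with simple eigenvalues $\lambda^{\pm1}$, where $\lambda>1$, and its other eigenvalues have modulus $1$.

\begin{prop}\label{prop:nohyp}
The group $\rho(\pi)$ contains no hyperbolic element.
\end{prop}
\begin{proof}
Suppose that it contains one, with eigenvectors $\ell_\pm$. We argue in five steps.

{\it Step 1. After a linear change of coordinates, $\rho(g)\n=\chi(g)\n$ with $\chi\not\equiv1$, and
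\begin{equation}\label{eq:degree}
d(G):=\int\Delta_G\theta\ge0\quad\text{for every Gauduchon metric }G.
\end{equation}
Here $\theta$ is any smooth function on $\widetilde M$ with $\theta\circ g=\theta+\log\chi(g)$.}

Note that $d(G)$ does not depend on the choice of $\theta$. Let $W\subset\HO$ be minimal among the invariant subspaces that contain a positive matrix. The restriction $\eta$ of $\det$ to $W$ is Lorentzian, and $\ell_\pm\in W$. The flat bundle defined by $W_\C$ has degree zero.

We claim that this bundle is not stable for any Gauduchon metric $G$. Otherwise let $h$ be given by Theorem B. Then $\Delta_G\log\det h=0$, so we can normalize $\det h=|\det\eta|$. Both $\overline h$ and $\eta h^{-1}\eta$ solve the same equation and have the same determinant, so they equal $h$. Thus $\eta^{-1}h$ is a real involution. Its $+1$-eigenspace is spanned by a positive matrix $\gamma$ with $\det\gamma=1$, and $h=2\,\eta\gamma\otimes\eta\gamma-\eta$. This formula embeds the hyperboloid of $W$ totally geodesically in the space of metrics on $W$. The equation for $h$ is the harmonic map equation with respect to $\Delta_G$. Hence $\gamma$ is $G$-harmonic, and it is parallel by Proposition \ref{prop:harmonic}. But a hyperbolic element fixes no positive matrix. The claim follows.

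Let $S\subset W_\C$ be a proper nonzero invariant subspace. By spectral projection, either $\ell_-\in S$ or $S\subset\ell_+^\perp$, where $\perp$ refers to $\eta$. Suppose that the ray of $\ell_-$ is not invariant. Then the span of its orbit contains a positive matrix, so it equals $W$. Therefore $S\subset\ell_+^\perp$. Applying this to $S^\perp$ as well, we get
\begin{equation}\label{eq:S}
\C\ell_+\subset S\subset\ell_+^\perp .
\end{equation}

If neither ray is invariant, then the orbit of $\ell_+$ also spans $W$, so there is no such $S$. This contradicts the claim.

If exactly one ray is invariant, we may assume that it is the ray of $\ell_+=\n$. The line bundle $\C\n$ has the metric with $|\n|^2=e^{-2\theta}$, so its degree is $2d(G)$. The bundle $\n^\perp/\C\n$ is unitary flat. By \eqref{eq:S}, every $S$ has degree $2d(G)$. The claim now gives \eqref{eq:degree}.

If both rays are invariant, their characters are $\chi$ and $\chi^{-1}$, so interchanging them changes the sign of $d$. It is enough to see that $d$ does not take both signs. If it did, it would vanish at some Gauduchon metric $G$, by convexity. We could then choose $\theta$ with $\Delta_G\theta=0$, and Lemma \ref{lem:pluriharmonic} would give $d\equiv0$, a contradiction.

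{\it Step 2. There is a basic subharmonic function $\theta_0\not\equiv-\infty$ on $\widetilde M$ with $\theta_0\circ g=\theta_0+\log\chi(g)$.}

We follow the duality argument of Lamari \cite{La}. Consider the functional $\Lambda(A)=\int\Delta_A\theta$ on smooth sections of $\mathcal H$. By \eqref{eq:degree}, it is nonnegative on the nonnegative sections in $\ker\delta$. This subspace contains a positive section. By the M. Riesz extension theorem, $\Lambda|_{\ker\delta}$ extends to a functional $\Lambda'$ which is nonnegative on all nonnegative smooth sections, and hence continuous.

By Section 2.2, $\delta$ has a continuous right inverse on functions with integral zero. Since $\Lambda'-\Lambda$ vanishes on $\ker\delta$, there is a distribution $u$ on $M$ with $(\Lambda'-\Lambda)(A)=u(\delta A)$. Then $\theta_0=\theta+u$ satisfies $\Delta_A\theta_0\ge0$ for all $A\ge0$. In particular, it is represented by a subharmonic function, and $\Delta_y\theta_0\ge0$.

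The function $w=e^{\theta_0}$ is locally bounded and has weight $1$. The local mollifications $\theta_\epsilon\downarrow\theta_0$ satisfy
\[
\Delta_ye^{\theta_\epsilon}\ge4\,|\nabla_ye^{\theta_\epsilon/2}|^2 .
\]
So $\Delta_yw=\delta(w\n)$ is a nonnegative measure on $M$. Its total mass is zero, so it vanishes. The same inequality then gives $\nabla_ye^{\theta_0/2}=0$. Hence $\theta_0$ is basic.

{\it Step 3. There is a smooth positive basic function $v_1$ of weight $-1$.}

Fix a splitting $m$ and a radial mollifier $\zeta$ supported in the unit ball of $\Oc$. In an affine chart around $P\in\widetilde M$, regard $w$ as a function of $x$, and put
\[
\Phi(P,r)=r^2\int_{\Oc}w(x(P)+rt)\,\zeta(t)\,dt .
\]
Only the values of $w$ on the disc $\{P+(t,m(P)t):|t|\le r\}$ are needed. This disc has radius $re^{\theta(P)/2}$ in the metric $e^\theta\n+e^{-\theta}\ell(m)$ at $P$. By compactness, $\Phi$ is well defined for $0<r\le r_0e^{-\theta(P)/2}$, with a fixed $r_0>0$.

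The function $\Phi$ is smooth, positive and basic in $P$, and it tends to $0$ as $r\to0$. Since $w$ is subharmonic in $x$, we have $\partial_r\Phi>0$. By Lemma \ref{lem:stab}, $\Phi(gP,\chi(g)^{-1/2}r)=\Phi(P,r)$. So $\Phi(P,r_0e^{-\theta(P)/2})$ descends to $M$, and it is larger than some $\epsilon>0$. The equation $\Phi(P,r)=\epsilon$ now defines a smooth basic function $r(P)$ of weight $-1/2$. Take $v_1=r^2$.

{\it Step 4. There is a smooth positive basic function $v$ of weight $-1$ such that $\Delta_xv$ is a nonpositive constant.}

Let $G=v_1^{-1}\n+v_1\ell(m)$. The operator $\Delta_G$ acts on functions of weight $-1$, which are sections of a flat line bundle on $M$. On basic functions it equals $v_1\Delta_x$.

For large $\lambda$, the resolvent $R=(\lambda-\Delta_G)^{-1}$ preserves smooth basic functions. Indeed, let $h$ be basic, $u=Rh$ and $\xi=\nabla_yu$. Then
\[
(\lambda-\Delta_G)\partial_{y_k}u=(\partial_{y_k}G^{ij})u_{ij}.
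\]
The $xx$-block of $G^\sharp$ is $v_1$ times the identity and does not depend on $y$. So the right side is bounded by $C|\nabla\xi|$. Pairing with $\xi$ in a fixed bundle metric and integrating, we get
\[
\lambda\|\xi\|_{L^2}^2+c\|\nabla\xi\|_{L^2}^2\le C\|\xi\|_{L^2}\big(\|\xi\|_{L^2}+\|\nabla\xi\|_{L^2}\big),
\]
with $c,C>0$ independent of $\lambda$. Hence $\xi=0$ if $\lambda$ is large.

By the Krein--Rutman theorem, $\Delta_G$ has a real principal eigenvalue $\lambda_0$ with a smooth positive eigenfunction $v_0$. This function is the uniform limit of suitable multiples of $R^jv_1$, so it is basic. Thus $\Delta_xv_0=\lambda_0v_0/v_1$, and Proposition \ref{prop:subharmonic} gives $\lambda_0\le0$.

If $\lambda_0=0$, take $v=v_0$. If $\lambda_0<0$, the spectral radius of $\lambda R$ is $\lambda/(\lambda-\lambda_0)<1$. Then $v=\sum_{j\ge0}\lambda^jR^{j+1}v_1$ is positive and basic, and it satisfies $\Delta_Gv=-v_1$. So $v$ is smooth and $\Delta_xv=-1$.

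{\it Step 5. The contradiction.}

Write $\Delta_xv=-a$, with $a\ge0$ constant. The basic function $Q=|\nabla_xv|^2/v$ descends to $M$. Since $\Delta_x\nabla_xv=0$, direct differentiation gives
\[
\Delta_xQ=\frac2v\Big|\nabla_x^2v-\frac{\nabla_xv\otimes\nabla_xv}{v}\Big|^2+\frac{aQ}{v}\ge0 .
\]
So $\Delta_GQ\ge0$, and $Q$ is constant by the maximum principle. Therefore $\nabla_x^2v=\nabla_xv\otimes\nabla_xv/v$. Taking the trace, we get $-a=Q\ge0$. So $Q=0$ and $v$ is constant. This contradicts $\chi\not\equiv1$.
\end{proof}

\begin{rem}
\rm If $M$ has a K\"ahler metric $G$, there is a shorter proof. In this case $\Delta_G$ is a positive multiple of a Laplace--Beltrami operator. If no null ray is invariant, the theorem of Corlette and Labourie \cite{Cor,Lab} gives a $G$-harmonic metric, and Proposition \ref{prop:harmonic} applies. If the ray of $\n$ is invariant, then $d(G)=0$ by \eqref{eq:parts}. So we may assume $\Hs(\theta)=0$, by Lemma \ref{lem:pluriharmonic}. Then $0=\int\delta(e^\theta\n)=\int e^\theta|\nabla_y\theta|^2$, so $\theta$ is basic. Proposition \ref{prop:subharmonic} with $v=e^{-\theta}$ shows that $\theta$ is constant.
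\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A group of isometries of hyperbolic space without hyperbolic elements has a fixed point in the space or at infinity (see \cite[8.2]{Gr}). By Proposition \ref{prop:nohyp}, after a linear change of coordinates, $\rho(\pi)$ fixes $I$ or preserves the ray of $\n$. In the second case $\chi\equiv1$, since an element with $\chi\ne1$ is hyperbolic. Proposition \ref{prop:linear} then gives a splitting $\mu(x)+c$, and we can assume $c=0$ after composing the developing map with a shear. In both cases Proposition \ref{prop:recognize} applies.

K\"ahler metrics can be pulled back by a finite covering, and pushed forward by summing over the sheets. So the last assertion follows from Proposition \ref{prop:kappa}.
\end{proof}

\section{A priori estimates and the solution of the octonionic Monge--Amp\`ere equation}

In this section $M$ is an octonionic nilmanifold of any type $\mu$. Let $(\varphi,b)$ be a smooth solution of \eqref{eq:MA} with $\sup\varphi=0$. Put
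\[
U=G+\Hs(\varphi),\qquad F=\log\det U=f+b+\log\det G.
\]
Evaluating \eqref{eq:MA} at a maximum and at a minimum of $\varphi$ gives $|b|\le\|f\|_{C^0}$. The constants $C,c>0$ below depend only on $M$, $G$ and $\|f\|_{C^2}$.

\subsection{The uniform estimate}
\begin{prop}\label{prop:C0}
We have $|\varphi|\le C$.
\end{prop}
\begin{proof}
We use the method of B{\l}ocki \cite{B}. Since $\Delta_G\varphi\ge-2\det G$ and $\sup\varphi=0$, we have $\|\varphi\|_{L^1}\le C$. Take an affine coordinate ball of fixed radius centred at a minimum point of $\varphi$. Put $\psi=\varphi+\epsilon|z|^2$, where $\epsilon>0$ is fixed so that $G\ge32\epsilon I$ on the ball.

By the Alexandrov--Bakelman--Pucci estimate \cite[Proposition 11]{Sz}, there is a set $P$ in the ball with $\int_P\det_\R D^2\psi\ge c$, on which $D^2\psi\ge0$ and $\varphi\le\inf\varphi+C$. On $P$ we have $U\ge G/2+\Hs(\psi)$ and $\Hs(\psi)\ge0$. Hence $\det(G,\Hs(\psi))\le\det U\le C$, and so $0\le D^2\psi\le C$ on $P$. It follows that $|P|\ge c$. The $L^1$ bound now gives $\inf\varphi\ge-C$.
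\end{proof}

\subsection{The estimate of the octonionic Hessian}
We use the linearized operator $L=e^{-F}\Delta_U$ and the quadratic form
\[
|B|_U^2:=-\frac{d^2}{dt^2}\Big|_{t=0}\log\det(U+tB).
\]
This form is unchanged if an element of $\SL$ is applied to both $U$ and $B$. For $U={\rm diag}(\lambda_1,\lambda_2)$,
\begin{equation}\label{eq:normU}
|B|^2_U=\frac{b_{11}^2}{\lambda_1^2}+\frac{b_{22}^2}{\lambda_2^2}+\frac{2|b_{12}|^2}{\lambda_1\lambda_2}.
\end{equation}
Define positive functions on $M$ by
\[
\alpha:=2\det(\n,U)=U_{22},\qquad \beta:=2\det(\ell(\mu(x)),U),\qquad \Sigma:=\alpha+\beta .
\]
Then $\Sigma=2\det(\gamma_\mu,U)$ is the trace of $U$ with respect to $\gamma_\mu$, and $\Sigma\ge2e^{F/2}\ge c$. Since $G\ge c\gamma_\mu$,
\begin{equation}\label{eq:Lphi}
L\varphi=2-2e^{-F}\det(U,G)\le2-c\Sigma .
\end{equation}

\begin{lem}\label{lem:L}
We have $L\alpha\ge-C\Sigma$ and $L\Sigma\ge-C(1+\alpha)\Sigma$.
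\end{lem}
\begin{proof}
Lift everything to $\Oc^2$. Using $N_\mu$, we may assume that the point under consideration is the origin. There $\beta=U_{11}$. Put
\[
S_x=\sum_p|\partial_{x_p}U|_U^2,\qquad S_y=\sum_q|\partial_{y_q}U|_U^2 .
\]
Differentiating $\log\det U=F$ twice gives
\begin{equation}\label{eq:twice}
2e^{-F}\det(U,\Delta_yU)=\Delta_yF+S_y .
\end{equation}
The difference $\Delta_yU-\Hs(U_{22})=\Delta_yG-\Hs(G_{22})$ is bounded. The same holds with $x$ and $U_{11}$ in place of $y$ and $U_{22}$. Therefore
\begin{equation}\label{eq:Lalpha}
L\alpha\ge S_y-C\Sigma,\qquad LU_{11}\ge S_x-C\Sigma .
\end{equation}

By \eqref{eq:decomp}, at the origin
\[
U=\alpha\,\ell(m)+\frac{e^F}{\alpha}\,\n,\qquad \alpha|m|=|U_{12}|\le\sqrt{\alpha\beta}.
\]
From now on $m$ is this constant. Let $\partial_p'$ be the derivative in the direction $(e_p,me_p)$. By \eqref{eq:sharp}, $U^\sharp dx_p=\alpha(e_p,me_p)$ at the origin. We have
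\[
\beta=U_{11}+2\langle\overline{\mu(x)},U_{12}\rangle+|\mu(x)|^2U_{22}.
\]
The function $\mu(x)$ is linear and vanishes at the origin, and $L|\mu(x)|^2\ge0$. So
\begin{equation}\label{eq:Lbeta}
L\beta\ge S_x-C\Sigma+4e^{-F}\alpha\sum_p\langle\overline{\mu(e_p)},\partial'_pU_{12}\rangle .
\end{equation}

To bound the last term, pass to the coordinates $(x,y-mx)$. The coordinate derivatives become $\partial_p'$ and $\partial_{y_q}$. The $(2,2)$-entry of $U$ is still $\alpha$, and the $(1,2)$-entry becomes $Z=U_{12}+\overline m\alpha$. At the origin $U$ is now diagonal, so \eqref{eq:normU} gives
\[
|\partial_{y_q}Z|\le C\sqrt{S_y},\qquad |\partial_p'Z|\le C|\partial'_pU|_U\le C\big(\sqrt{S_x}+|m|\sqrt{S_y}\big).
\]
Since $\Hs(\varphi)$ is closed, $\dv U^\sharp=\dv G^\sharp$. The shear does not change the $x$-component of this vector field. Hence \eqref{eq:div} gives
\[
\Big|\sum_pe_p\partial'_p\alpha-\sum_q(\partial_{y_q}Z)e_q\Big|\le C,
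\]
and so $|\partial'_p\alpha|\le C(1+\sqrt{S_y})$. This is the key point: a derivative of $\alpha$ in the direction $(e_p,me_p)$ is controlled by $S_y$ with no loss of a factor $|m|$.

As $\partial_p'U_{12}=\partial'_pZ-\overline m\,\partial_p'\alpha$, the last term in \eqref{eq:Lbeta} is bounded in absolute value by
\[
C\alpha\sqrt{S_x}+C\sqrt{\alpha\beta}\,\big(1+\sqrt{S_y}\big)\le S_x+S_y+C(1+\alpha)\Sigma .
\]
Adding \eqref{eq:Lbeta} and the first inequality of \eqref{eq:Lalpha} completes the proof.
\end{proof}

\begin{prop}\label{prop:C2}
We have $C^{-1}\gamma_\mu\le U\le C\gamma_\mu$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:L} and \eqref{eq:Lphi}, $L(\alpha-K\varphi)\ge\Sigma-2K$ for a large constant $K$. So $\alpha\le\Sigma\le2K$ at a maximum point of $\alpha-K\varphi$. By Proposition \ref{prop:C0}, $\alpha\le C$ everywhere.

Lemma \ref{lem:L} now gives $L\Sigma\ge-C\Sigma$. The same argument, applied to $\Sigma-K\varphi$ with a new $K$, yields $\Sigma\le C$. The lower bound follows from $\det U\ge c$.
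\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
We begin with uniqueness, on any $M$ as in the theorem. For two solutions,
\[
\det U_1-\det U_2=\tfrac12\Delta_{U_1+U_2}(\varphi_1-\varphi_2).
\]
Evaluating at a maximum and at a minimum of $\varphi_1-\varphi_2$ gives $b_1=b_2$. The strong maximum principle then shows that $\varphi_1-\varphi_2$ is constant.

By uniqueness, the solution with $\sup\varphi=0$ on a finite normal covering is invariant under deck transformations. So by Theorem \ref{thm:class} it is enough to prove existence on an octonionic nilmanifold.

We first complete the estimates, using the idea of Y. Wang \cite{YW}. By the reverse Cauchy--Schwarz inequality, $\sqrt{\det U}$ is the minimum of $\det(A,U)$ over all $A>0$ with $\det A=1$. The minimum is attained at $A=U/\sqrt{\det U}$. By Proposition \ref{prop:C2}, in each chart of a fixed finite atlas this $A$ lies in a fixed compact set $\mathcal A$ of such matrices. Thus $\varphi$ solves the concave, uniformly elliptic equation
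\[
\min_{A\in\mathcal A}\Big\{\tfrac12A^{ij}\varphi_{ij}+\det(A,G)\Big\}=e^{F/2}.
\]
The Evans--Krylov--Caffarelli estimate \cite[Theorems 6.6 and 8.1]{CC} bounds $\varphi$ in $C^{2,s}$ for some $s\in(0,1)$. Schauder estimates then bound all higher derivatives in terms of the data.

Now replace $f$ by $tf$, with $0\le t\le1$. For $t=0$ we have the solution $(0,0)$. The estimates show that the set of $t$ for which there is a solution is closed. It is also open. Indeed, $(\psi,b)\mapsto L\psi-b$ is an isomorphism from $\{\psi\in C^{2,s}:\int\psi=0\}\times\R$ onto $C^s$, by the maximum principle and the Fredholm alternative. So there is a solution for $t=1$.

Finally, if $G$ is K\"ahler, then $U+G$ is closed. By \eqref{eq:parts},
\[
\int(\det U-\det G)=\tfrac12\int\Delta_{U+G}\varphi=0 .
\]
Hence $e^b\int e^f\det G=\int\det G$, which proves the last assertion.
\end{proof}

\section{Ricci-flat octonionic K\"ahler metrics}

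On a general octonionic manifold, the mixed determinant of two sections of $\mathcal H$ is a $\frac14$-density, by Proposition \ref{prop:group} (3). So the Ricci form is well defined.

\begin{proof}[Proof of Theorem \ref{thm:Ricci}]
Let $G$ be a K\"ahler metric. If (1) holds, apply Theorem \ref{thm:CY} with $f=-\log\det G$. The resulting K\"ahler metric has constant determinant, so (2) holds. If a metric $U$ has nonpositive Ricci form, then $\psi=4\log\det U$ satisfies (3). In particular, (2) implies (3).

Assume (3). Then $\Theta=e^{3\psi/4}$ is a locally bounded $\frac34$-density on $M$. It is $OPSH$ in affine charts, so $\Hs(\Theta)$ is a positive current \cite{A08}. Hence $\Delta_G\Theta$ is a nonnegative measure on $M$. Since $G$ is closed, this measure is a divergence, and its total mass is zero. By \eqref{eq:index}, $\Hs(\Theta)=0$.

Thus $\Theta$ is harmonic, nonnegative and not identically zero on $\widetilde M$. So it is smooth and positive. Since $\psi$ is subharmonic,
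\[
0\le\Delta\log\Theta=-|\nabla\Theta|^2/\Theta^2 .
\]
Therefore $\psi$ is constant, and $dV$ descends to $M$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
By \eqref{eq:decomp}, the invariant metrics are $a\,\ell(\mu(x)+c)+a'\n$, with constants $a,a'>0$ and $c\in\Oc$. They are closed by \eqref{eq:divl}, and they have constant determinant.

Conversely, let $U$ be a Ricci-flat K\"ahler metric. Then $F=\log\det U$ is constant, by the maximum principle. Since $U$ is locally an octonionic Hessian, $\Delta_yU=\Hs(U_{22})$. So \eqref{eq:twice} reads $L\alpha=S_y\ge0$. Hence $\alpha$ is constant and $U$ does not depend on $y$. Thus
\[
U=\alpha\,\ell(m(x))+\frac{e^F}{\alpha}\,\n .
\]
By \eqref{eq:divl}, $\sum_p(\partial_{x_p}m)e_p=0$. Differentiate in $x_q$, multiply by $\overline e_q$ on the right, and sum over $q$. Since $(ue_p)\overline e_q+(ue_q)\overline e_p=2\delta_{pq}u$ for $u\in\Oc$, we get $\Delta_xm=0$. The function $m-\mu$ is invariant under the lattice, so it is bounded and harmonic on $\Oc$. It is therefore constant, and $U$ is invariant.

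The last assertion follows from the existence and uniqueness in Theorem \ref{thm:CY}, with $f=-\log\det G$.
\end{proof}

\end{document}
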